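\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Av}{\mathcal{A}_r}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A Wronskian proof of the truncated second main theorem}
\centerline{\bf for ample divisors of abelian varieties}

\bigskip
Let $D$ be an ample divisor of an $n$-dimensional abelian variety $A$,
and let $f:\C\to A$ be a holomorphic map whose image lies in no
translate of $D$. Siu and Yeung [SY03], completing their paper [SY97],
proved the second main theorem for $f$ and $D$ with a logarithmic error
term and with multiplicities truncated at an explicit level $k_n$
depending only on $n$ and $D^n$. This note gives a short proof of
their theorem. Besides the basic properties of theta functions, it uses
only Wronskians, Jensen's formula, and the logarithmic derivative lemma
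for entire functions.

\medskip
The proof also gives a stronger statement (Theorem A below). The image
of $f$ is only required not to lie in $D$ itself, and one can truncate
at $2^nD^n/n!-1$. This is linear in $D^n$, whereas for $n\ge2$ the
level $k_n$ is a polynomial in $D^n$ of degree at least $(n-1)!$.

\medskip
The closest earlier work is [SY03] and the paper of Noguchi, Winkelmann,
and Yamanoi [NWY02], which covers semi-abelian varieties with a
truncation level that is not explicit. Both use the jet projection
method, which goes back to Bloch [B26] and also underlies the later
extensions [RS17] and [W26]. By translating the curve, one shows that
the projection of a jet space of $D$ does not contain all the jets of
$f$. One then takes a polynomial vanishing on this projection, expresses
it through the equations of the jet space, and estimates its growth
along $f$. The explicit level in [SY03] requires in addition an
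induction on dimension, multiplicity bounds from intersection numbers,
and a differential equation. None of these steps occurs here. For
Zariski dense curves and reduced divisors Yamanoi [Y04] obtained
truncation at level one, but with the larger error term
$\varepsilon T(r,f,D)$.

\medskip
Our argument runs as follows. Let $F$ be a lifting of $f$ to $\C^n$ and
let $\theta$ be the theta function of $D$. For every $a\in\C^n$ the
product $\theta(z-a)\theta(z+a)$ is a section of $2D$, and its
restriction to the translated curve $F+a$ has the factor $\theta(F)$.
Hence, for $a$ in an open set, the Wronskian $W_a(\zeta)$ of the
sections of $2D$ along $F+a$ is small when $f(\zeta)$ is close to $D$
(Lemma~1). As a function of $z=F(\zeta)+a$, with $\zeta$ fixed, this
Wronskian belongs to a finite-dimensional space of theta functions which
does not depend on $\zeta$. Its value at a fixed point $z_0$ is
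therefore controlled by finitely many of the $W_a(\zeta)$ (Lemma~2).
That value is an entire function of $\zeta$, and Jensen's formula for it
gives the theorem.

\medskip
Lemma 1 is Cartan's Wronskian computation [C33]. The products of
translates of $\theta$ come from the theorem of the square, as in the
usual proof of Lefschetz's embedding theorem [M70]. Logarithmic
Wronskians were used in [SY96] and [N98], together with jet spaces, for
curves which omit $D$. The step that I have not found in earlier work is
to treat the Wronskian as a theta function of the translation parameter
and so obtain the auxiliary function directly.

\bigskip
\noindent
{\it Notations and Terminology.}
Write $A=\C^n/\Lambda$. The ample divisor $D$ is effective and need not
be reduced. We use two standard facts [M70, \S\S2, 3, 16]. First, the
pullback of $D$ to $\C^n$ is the divisor of an entire function $\theta$
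which satisfies, for $\lambda\in\Lambda$,
$$
\theta(z+\lambda)=e_\lambda(z)\theta(z),\qquad
e_\lambda(z)=\chi(\lambda)
\exp\Bigl(\pi H(z,\lambda)+\frac\pi2H(\lambda,\lambda)\Bigr).
$$
Here $|\chi(\lambda)|=1$ and $H$ is a positive definite Hermitian form,
linear in the first variable. Second, for $j\ge1$ the space $V_j$ of
entire functions $s$ with $s(z+\lambda)=e_\lambda(z)^js(z)$ for all
$\lambda\in\Lambda$ has dimension $j^nD^n/n!$.

\medskip
Put $\varphi(z)=\frac\pi2H(z,z)$. Since
$\log|e_\lambda(z)|=\varphi(z+\lambda)-\varphi(z)$, for $s\in V_j$ the
function $\|s\|=|s|e^{-j\varphi}$ is a continuous function on $A$, and
so is bounded. We scale $\theta$ so that $\|\theta\|\le1$. Since
$e_\lambda(z-a)e_\lambda(z+a)=e_\lambda(z)^2$, the function
$$
\theta_a(z)=\theta(z-a)\theta(z+a)
$$
belongs to $V_2$ for every $a\in\C^n$. The parallelogram law for
$\varphi$ gives
$$
\|\theta_a\|(z+a)=e^{2\varphi(a)}\,\|\theta\|(z)\,\|\theta\|(z+2a)
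\le e^{2\varphi(a)}\,\|\theta\|(z).\leqno(1)
$$

\medskip
We write $\Av$ for the mean value on the circle $|\zeta|=r$, where
$r\ge2$. The sign $||$ marks an estimate valid for $r$ outside a set of
finite Lebesgue measure, hence of finite measure for $dr/r$. For an
entire function $u\not\equiv0$ put $T(r,u)=\Av(\log^+|u|)$ and
$$
N(r,u,0)=\int_1^r\sum_{|\zeta|<t}\ord_\zeta u\ \frac{dt}t.
$$
Jensen's formula says that $N(r,u,0)=\Av(\log|u|)+O(1)$. The logarithmic
derivative lemma [NO90, Corollary 6.1.19] says that, for $j\ge1$,
$$
\Av\bigl(\log^+|u^{(j)}/u|\bigr)=O(\log^+T(r,u)+\log r)\quad||.
\leqno(2)
$$

\medskip
Let $f:\C\to A$ be holomorphic with image not contained in $D$, and let
$F:\C\to\C^n$ be a lifting. The counting function is
$N(r,f,D)=N(r,\theta(F),0)$. Replacing each multiplicity $\nu$ in it by
$\min(\nu,k)$ gives $N_k(r,f,D)$. Up to bounded terms, the proximity
function and the characteristic function are
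$$
m(r,f,D)=\Av\bigl(-\log\|\theta\|(F)\bigr),\qquad
T(r,f,D)=\Av\bigl(\varphi(F)\bigr).
$$

\medskip
The Wronskian of entire functions $u_1,\dots,u_q$ is
$W(u_1,\dots,u_q)=\det(u_i^{(j)})$, where $1\le i\le q$ and
$0\le j\le q-1$. It vanishes identically if and only if the $u_i$ are
linearly dependent. A change of basis of their span multiplies it by a
nonzero constant, and $W(hu_1,\dots,hu_q)=h^qW(u_1,\dots,u_q)$ for every
entire function $h$.

\bigskip
\noindent
{\it Theorem A.} Let $D$ be an ample divisor of an abelian variety $A$
of dimension $n$, and put
$$
k=\frac{2^nD^n}{n!}-1.
$$
Every nonconstant holomorphic map $f:\C\to A$ with $f(\C)\not\subset D$
satisfies
$$
m(r,f,D)+N(r,f,D)-N_k(r,f,D)=O(\log T(r,f,D)+\log r)\quad||.\leqno(3)
$$

\bigskip
We first check that this contains the theorem of [SY03]. That theorem is
(3), for maps whose image lies in no translate of $D$, at the level
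$k_n$ defined by
$$
k_1=1,\qquad
k_{\ell+1}=k_\ell+3^{n-\ell-1}\bigl(4(k_\ell+1)\bigr)^\ell D^n
\quad(1\le\ell<n).
$$
Such maps satisfy our hypothesis. The left side of (3) is nonnegative
and does not increase with $k$, and for $n\ge2$ we have
$$
k_n\ge k_2=1+8\cdot3^{n-2}D^n>2^nD^n>k.
$$
For $n=1$ and reduced $D$, apply Theorem A to each point of $D$. For a
point the level is $k=1=k_1$, and the sum of these estimates is the
required one. (For $n=1$ the statement in [SY03] has to be read with $D$
reduced. If $D$ has a multiple point and $f$ is the covering map
$\C\to A$, then $N-N_1$ and $T$ both grow like $r^2$.)

\bigskip
We begin the proof of Theorem A by choosing the Wronskian. For
$a\in\C^n$ consider the following space of entire functions on $\C$:
$$
E_a=\{s(F+a):s\in V_2\}.
$$
Let $q$ be the largest of the dimensions of the $E_a$. Since $E_0$
contains $\theta(F)^2\not\equiv0$, we have $1\le q\le\dim V_2=k+1$.
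Choose $s_1,\dots,s_q\in V_2$ such that the functions $s_i(F+a)$ are
linearly independent for at least one $a$, and put, for all $a\in\C^n$,
$$
W_a=W\bigl(s_1(F+a),\dots,s_q(F+a)\bigr).
$$
The two functions $W_a(\zeta)$ and
$\theta(F(\zeta))\,\theta(F(\zeta)+2a)$ are holomorphic in
$(a,\zeta)\in\C^n\times\C$, and neither is identically zero. So we can
fix $\zeta_0\in\C$ and a nonempty open set $U\subset\C^n$ such that
neither has a zero on $U\times\{\zeta_0\}$. We write
$$
\|W_a\|=|W_a|\,e^{-2q\varphi(F+a)}.
$$

\bigskip
\noindent
{\it Lemma 1.} For each fixed $a\in U$,
$$
\ord_\zeta W_a\ge\ord_\zeta\theta(F)-k\qquad\hbox{for all }\zeta\in\C,
\leqno(4)
$$
$$
\Av\left(\log^+\frac{\|W_a\|}{\|\theta\|(F)}\right)
=O(\log T(r,f,D)+\log r)\quad||.\leqno(5)
$$

\medskip
\noindent
{\it Proof.} Since $W_a\not\equiv0$ and $\dim E_a\le q$, the functions
$s_i(F+a)$ form a basis of $E_a$. The function
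$$
u_1=\theta_a(F+a)=\theta(F)\,\theta(F+2a)
$$
is a nonzero element of $E_a$. Complete it to a basis
$u_i=\sigma_i(F+a)$, $1\le i\le q$, with $\sigma_i\in V_2$ and
$\sigma_1=\theta_a$. Then $W_a=c\,W(u_1,\dots,u_q)$ for a constant $c$.
Each of $u_1,u_1',\dots,u_1^{(q-1)}$ has order at least
$\ord_\zeta\theta(F)-(q-1)$ at $\zeta$, and $q-1\le k$. This proves (4).

By (1) and the boundedness of $\|\sigma_2\|,\dots,\|\sigma_q\|$, there
is a constant $C_a$ such that
$$
\|W_a\|=|c|\,\bigl|\det(u_i^{(j)}/u_i)\bigr|
\prod_{i=1}^q\|\sigma_i\|(F+a)
\le C_a\,\bigl|\det(u_i^{(j)}/u_i)\bigr|\,\|\theta\|(F).
$$
Also $\log^+|u_i|\le2\varphi(F+a)+O(1)\le4\varphi(F)+O(1)$, so that
$T(r,u_i)\le4T(r,f,D)+O(1)$. Applying (2) to the entries of the
determinant proves (5). Q.E.D.

\bigskip
\noindent
{\it Lemma 2.} There are points $a_1,\dots,a_p\in U$, a constant $C$,
and an entire function $P\not\equiv0$ such that
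$$
|P|\le C\max_{1\le i\le p}\|W_{a_i}\|\qquad\hbox{on }\C.\leqno(6)
$$

\medskip
\noindent
{\it Proof.} Replacing $a$ by $a+\lambda$, with $\lambda\in\Lambda$,
multiplies all the functions $s_i(F+a)$ by the same function
$e_\lambda(F+a)^2$. Hence $W_{a+\lambda}=e_\lambda(F+a)^{2q}\,W_a$.
Substitute $a=z-F(\zeta)$ in the holomorphic function
$(a,\zeta)\mapsto W_a(\zeta)$, and call the result
$$
w_\zeta(z)=W_{z-F(\zeta)}(\zeta).
$$
The identity just obtained says that $w_\zeta\in V_{2q}$ for every
$\zeta\in\C$. By the definitions,
$$
\|w_\zeta\|(F(\zeta)+a)=\|W_a\|(\zeta).\leqno(7)
$$
Fix $a_0\in U$, and put $z_0=F(\zeta_0)+a_0$ and
$P(\zeta)=w_\zeta(z_0)$. Then $P$ is entire and
$P(\zeta_0)=W_{a_0}(\zeta_0)\ne0$.

Let $\Sigma$ be the unit sphere of any norm on the finite-dimensional
space $V_{2q}$. A nonzero entire function on $\C^n$ cannot vanish
identically on a translate of $U$. So the open sets
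$$
\{(x,s)\in A\times\Sigma:\|s\|(x+a)>0\},\qquad a\in U,
$$
cover the compact space $A\times\Sigma$. Let $a_1,\dots,a_p$ give a
finite subcover. The continuous function $\max_i\|s\|(x+a_i)$ then has a
positive minimum on $A\times\Sigma$, while $|s(z_0)|$ is bounded on
$\Sigma$. By homogeneity in $s$, there is a constant $C$ with
$$
|s(z_0)|\le C\max_{1\le i\le p}\|s\|(x+a_i)
\qquad\hbox{for all }s\in V_{2q},\ x\in A.
$$
Taking $s=w_\zeta$ and $x=f(\zeta)$, and using (7), we get (6). Q.E.D.

\bigskip
\noindent
{\it Final Step in the Proof of Theorem A.}
By (6) and (4), at every $\zeta\in\C$ we have
$$
\ord_\zeta P\ge\min_i\ord_\zeta W_{a_i}
\ge\max\bigl(\ord_\zeta\theta(F)-k,\,0\bigr).
$$
Thus $N(r,f,D)-N_k(r,f,D)\le N(r,P,0)$. Jensen's formula, (6), and (5)
now give
\begin{align*}
m(r,f,D)+N(r,f,D)-N_k(r,f,D)
&\le\Av\left(\log\frac{|P|}{\|\theta\|(F)}\right)+O(1)\\
&\le\sum_{i=1}^p
\Av\left(\log^+\frac{\|W_{a_i}\|}{\|\theta\|(F)}\right)+O(1)\\
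&=O(\log T(r,f,D)+\log r)\quad||.
\end{align*}
The exceptional set is the union of those for $a_1,\dots,a_p$ in (5), so
it has finite measure. Q.E.D.

\bigskip
\noindent
{\it Remark.} By the chain rule, $P$ is a polynomial with constant
coefficients in the components of $F',\dots,F^{(q-1)}$. It is thus an
explicit counterpart of the polynomial which [NWY02] and [SY03] obtain
from the jet projection. The proof above needs neither this fact nor a
separate estimate of the growth of $P$. Since Lemma~2 uses the
compactness of $A$, we make no claim about the extension to semi-abelian
varieties mentioned in the closing remark of [SY03].

\bigskip
\noindent
{\it References.}

\medskip
\noindent
[B26] A. Bloch, Sur les syst\`emes de fonctions uniformes satisfaisant
\`a l'\'equation d'une vari\'et\'e alg\'ebrique dont l'irr\'egularit\'e
d\'epasse la dimension, J. Math. Pures Appl. (9) 5 (1926), 19--66.

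\medskip
\noindent
[C33] H. Cartan, Sur les z\'eros des combinaisons lin\'eaires de $p$
fonctions holomorphes donn\'ees, Mathematica (Cluj) 7 (1933), 5--31.

\medskip
\noindent
[M70] D. Mumford, Abelian Varieties, Oxford University Press, 1970.

\medskip
\noindent
[N98] J. Noguchi, On holomorphic curves in semi-abelian varieties,
Math. Z. 228 (1998), 713--721.

\medskip
\noindent
[NO90] J. Noguchi and T. Ochiai, Geometric Function Theory in Several
Complex Variables, Transl. Math. Monographs 80, Amer. Math. Soc., 1990.

\medskip
\noindent
[NWY02] J. Noguchi, J. Winkelmann, and K. Yamanoi, The second main
theorem for holomorphic curves into semi-Abelian varieties, Acta Math.
188 (2002), 129--161.

\medskip
\noindent
[RS17] M. Ru and N. Sibony, The second main theorem in the hyperbolic
case, arXiv:1712.09576.

\medskip
\noindent
[SY96] Y.-T. Siu and S.-K. Yeung, A generalized Bloch's theorem and the
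hyperbolicity of the complement of an ample divisor in an abelian
variety, Math. Ann. 306 (1996), 743--758.

\medskip
\noindent
[SY97] Y.-T. Siu and S.-K. Yeung, Defects for ample divisors of abelian
varieties, Schwarz lemma, and hyperbolic hypersurfaces of low degrees,
Amer. J. Math. 119 (1997), 1139--1172.

\medskip
\noindent
[SY03] Y.-T. Siu and S.-K. Yeung, Addendum to [SY97], Amer. J. Math. 125
(2003), 441--448; arXiv:math/0208059.

\medskip
\noindent
[W26] Z. Wang, Holomorphic maps from $\C^p$ into semi-abelian varieties,
arXiv:2609.05768.

\medskip
\noindent
[Y04] K. Yamanoi, Holomorphic curves in abelian varieties and
intersections with higher codimensional subvarieties, Forum Math. 16
(2004), 749--788.

\end{document}
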